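\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\Sph}{\mathbb S}
\newcommand{\id}{\textup{id}}
\newcommand{\Ho}{\textup{Ho}}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\ra}{\longrightarrow}
\newcommand{\la}{\longleftarrow}
\newcommand{\sma}{\wedge}
\newcommand{\ti}{\widetilde}
\newcommand{\mc}{\mathcal}

\title{Assembly, coassembly, and the fold map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{algebraic $K$-theory, assembly, coassembly, norm map}

\begin{document}

\begin{abstract}
For a finite group $G$ and a ring or ring spectrum $R$, a theorem of Malkiewich identifies the composite of the assembly, Cartan, and coassembly maps of $R[G]$ with the norm of $K(R)$. We give a short and elementary proof. It rests on the equality $K(\mc C \times \mc C) = K(\mc C) \times K(\mc C)$, and it needs no infinite loop space machines, pairings, Mackey functors, or $\infty$-categories.
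\end{abstract}

\maketitle

\parskip 0ex
\tableofcontents
\parskip 1.5ex

\section{Introduction.}

The most accessible classes in the algebraic $K$-theory of a group ring are those in the image of the \emph{assembly map}
\[ BG_+ \sma K(R) \ra K(R[G]). \]
When $G$ is finite, one can try to detect them by forgetting structure. A perfect $R[G]$-module is in particular a representation of $G$ in perfect $R$-modules, and this gives the \emph{Cartan map} to the $K$-theory of such representations, the Swan theory $G^R(R[G])$. Swan theory in turn has a \emph{coassembly map} to the cohomology of $BG$ with coefficients in $K(R)$. Malkiewich computed the result of the whole process.

\begin{thm}[{\cite[Thm 1.2]{M}}]\label{main}
Let $R$ be a ring or ring spectrum and let $G$ be a finite group, acting trivially on $K(R)$. Then
\[ \xymatrix @C=0.6in{ BG_+ \sma K(R) \ar[r]^-{\textup{assembly}} & K(R[G]) \ar[r]^-{\textup{Cartan}} & G^R(R[G]) \ar[r]^-{\textup{coassembly}} & F(BG_+,K(R)) } \]
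agrees up to homotopy with the norm $N: K(R)_{hG} \to K(R)^{hG}$.
\end{thm}

He deduced that assembly is split injective after $K(n)$-localization. Our aim is to give a simpler proof of Theorem \ref{main}, for the maps as he defined them.

The idea is the following. A map $BG_+ \sma K(R) \to F(BG_+,K(R))$ is the same as a self-map of $K(R)$ in the homotopy category of spectra with $G \times G$-action. The composite in the theorem corresponds to the functor $M \mapsto \bigvee_G M$, with $G \times G$ permuting the summands. The norm corresponds to
\[ K(R) \xrightarrow{\textup{diagonal}} \prod_G K(R) \overset\sim\la \bigvee_G K(R) \xrightarrow{\textup{fold}} K(R). \]
Now $\prod_G K(R)$ is the $K$-theory of $G$-tuples of modules, and the functor that adds up a tuple extends the fold map from the wedge to the product. So the backward arrow never has to be inverted, and the zig-zag is the map induced by $M \mapsto (M,\ldots,M) \mapsto \bigvee_G M$.

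The picture of a $G$-fold sum with permuted summands is already in the introduction to \cite{M}. The proof there constructs pairings on the $K$-theory of parametrized spectra to reduce to $R = \Sph$, and two simplicial homotopies to lift assembly and coassembly to finite sets. It then recognizes the norm using the Barratt--Priddy--Quillen theorem, a comparison of Waldhausen's deloopings with operadic ones, and the operadic description of transfers. None of these steps is needed here.

A second route is now available through higher category theory. Clausen, Mathew, Naumann, and Noel record in \cite[\S 2]{CMNN} the more general fact that $K(\mc C)_{hG} \to K(\mc C^{hG}) \to K(\mc C)^{hG}$ is the norm for a stable $\infty$-category $\mc C$ with $G$-action, and their Example 2.19 makes the link with assembly. They work with the spectral Mackey functors of \cite{B,BGS}. One may instead appeal to the general naturality of norms in the theory of ambidexterity, as in \cite[Lem 5.13]{Ba}. In either case one first builds transfers or norms among $\infty$-categories, using semiadditivity, and then identifies them with induction. The principle behind that route, that functors preserving finite products respect norms, is also the principle behind ours, and we claim no credit for it. What we add is that for Theorem \ref{main} it comes down to one strictly commuting triangle of spectra, read off from the $\mc S_\cdot$ construction (Proposition \ref{key}). Even the additivity theorem is not used.

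We borrow three further ideas, and prove each in the form we need. Functors that are equivariant up to coherent isomorphism are handled by a variant of Merling's rectification \cite[\S 3]{Me}. The description of assembly and coassembly through $EG$ is due to Davis and L\"uck \cite[\S 5.2]{DL} and to Malkiewich and Merling \cite[Thm A]{MM}, the latter following Williams; for a discrete group it is just naturality. Finally, the description of the norm by a diagonal and a fold is in essence the definition in \cite[\S 6.1.6]{HA}. From \cite{M} we take only the set-up that defines the maps in the theorem.

In \S 2 we compute the map on $K$-theory induced by a sum with permuted summands. In \S 3 we show that assembly and coassembly are induced by the free and forgetful functors. In \S 4 we rewrite the norm and finish the proof.

\section{Waldhausen categories and group actions.}

Let $\Gamma$ be a finite group. We write $\Ho(\Gamma)$ for the category obtained from spectra with a left $\Gamma$-action by inverting the equivariant maps that are stable equivalences of underlying spectra. Spectra and categories carry the trivial action unless another one is given. Function spectra and homotopy limits are derived.

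\subsection{Equivariant functors.}

For a Waldhausen category $\mc C$, the spectrum $K(\mc C)$ has $n$th space $|w\mc S_\cdot^{(n)} \mc C|$ \cite[\S 1.3]{W}. Since $w\mc S_\cdot^{(n)}$, the nerve, and realization all preserve finite products, two facts are immediate.
\begin{itemize}
\item $K$ preserves finite products, up to isomorphism.
\item Let $H: I \times \mc C \to \mc D$ be a functor that is exact in the second variable and sends the arrows of the small category $I$ to weak equivalences. Then the functors $I \times w\mc S_\cdot^{(n)} \mc C \to w\mc S_\cdot^{(n)} \mc D$ give a natural map $K(H): |I|_+ \sma K(\mc C) \to K(\mc D)$.
\end{itemize}

\begin{df}
Let $\Gamma$ act strictly on $\mc C$ and $\mc D$ by exact functors. A \emph{$\Gamma$-functor} is an exact functor $L: \mc C \to \mc D$ together with natural isomorphisms $\phi_\gamma: \gamma L \gamma^{-1} \to L$ such that $\phi_{\gamma\delta} = \phi_\gamma \circ (\gamma \phi_\delta \gamma^{-1})$. We compose $\Gamma$-functors by composing the $\phi_\gamma$ horizontally.
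\end{df}

A strictly equivariant exact functor is a $\Gamma$-functor with $\phi_\gamma = \id$. If both actions are trivial, a $\Gamma$-functor is an exact functor with a natural action of $\Gamma$ on its values.

Let $\ti\Gamma$ be the category with object set $\Gamma$ and exactly one arrow from each object to each other, so that $|\ti\Gamma| = E\Gamma$. Given a $\Gamma$-functor $L$, define
\[ \ti L: \ti\Gamma \times \mc C \ra \mc D, \qquad \ti L(\gamma,-) = \gamma L \gamma^{-1}, \qquad \ti L(\gamma \to \delta,-) = \phi_\delta^{-1}\phi_\gamma. \]
The condition on $\phi$ makes $\ti L$ strictly equivariant. Writing $\pi$ for the map that collapses $E\Gamma$, we get a morphism of $\Ho(\Gamma)$
\[ [L]: K(\mc C) \xleftarrow[\sim]{\ \pi\ } E\Gamma_+ \sma K(\mc C) \xrightarrow{K(\ti L)} K(\mc D). \]
This construction commutes with restriction along group homomorphisms, and $[L] = K(L)$ when $L$ is strictly equivariant and $\phi_\gamma = \id$.

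\begin{lem}\label{functorial}
For composable $\Gamma$-functors, $[L'L] = [L'][L]$. If there is a natural weak equivalence $L_0 \to L_1$ commuting with the $\phi_\gamma$, then $[L_0] = [L_1]$.
\end{lem}

\begin{proof}
We have $\ti{L'L}(\gamma,M) = \ti{L'}(\gamma,\ti L(\gamma,M))$, on objects and on arrows. So the equivariant map $\lambda(e \sma x) = e \sma K(\ti L)(e \sma x)$ satisfies $\pi\lambda = K(\ti L)$ and $K(\ti{L'})\lambda = K(\ti{L'L})$, and therefore $[L'][L] = K(\ti{L'})\lambda\pi^{-1} = [L'L]$. A weak equivalence as in the statement gives an equivariant functor $\{0 \to 1\} \times \ti\Gamma \times \mc C \to \mc D$, hence an equivariant homotopy from $K(\ti L_0)$ to $K(\ti L_1)$.
\end{proof}

\subsection{Sums indexed by a finite $\Gamma$-set.}

For a finite $\Gamma$-set $S$ and a spectrum $Y$, we have equivariant maps
\[ Y \overset\Delta\ra \prod_S Y \xleftarrow[\sim]{\ \kappa\ } \bigvee_S Y \overset\nabla\ra Y, \]
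namely the diagonal, the inclusion of the wedge in the product, and the fold. On the other hand, any Waldhausen category $\mc C$ has the $\Gamma$-functor $S_+ \sma -: \mc C \to \mc C$ sending $M$ to $\bigvee_S M$, where $\gamma$ carries the summand $s$ to the summand $\gamma s$. The next result is the heart of the proof.

\begin{prop}\label{key}
In $\Ho(\Gamma)$ we have $[S_+ \sma -] = \nabla\kappa^{-1}\Delta: K(\mc C) \to K(\mc C)$.
\end{prop}

\begin{proof}
Let $\Gamma$ act on $\prod_S \mc C$ by $(\gamma M)_s = M_{\gamma^{-1}s}$, so that $K(\prod_S \mc C) = \prod_S K(\mc C)$ equivariantly. Let $\iota_s: \mc C \to \prod_S \mc C$ put an object in position $s$ and the zero object elsewhere. Then $\kappa$ is $K(\iota_s)$ on the summand $s$.

Let $\sigma: \prod_S \mc C \to \mc C$ be the coproduct functor, which is exact. We choose the coproduct of the tuple $\iota_s M$ to be $M$ itself, with the identity as its $s$th injection. We make $\sigma$ a $\Gamma$-functor by the isomorphisms $\phi_\gamma: \bigvee_s M_{\gamma s} \to \bigvee_s M_s$ that carry the summand $s$ identically to the summand $\gamma s$. Consider the diagram
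\[ \xymatrix @C=4em{
K(\mc C) \ar[r]^-\Delta \ar[rd]_-{[S_+ \sma -]} & \prod_S K(\mc C) \ar[d]^-{[\sigma]} & \bigvee_S K(\mc C) \ar[l]_-\kappa^-\sim \ar[ld]^-\nabla \\
& K(\mc C). } \]
The left triangle commutes by Lemma \ref{functorial}, because $S_+ \sma -$ is the diagonal functor followed by $\sigma$. By our choice of coproducts, $\sigma\iota_s$ is the identity functor and every $\phi_\gamma$ is the identity on $\iota_s M$. Thus $\ti\sigma \circ (\id \times \iota_s)$ is the projection $\ti\Gamma \times \mc C \to \mc C$ for every $s$. It follows that
\[ K(\ti\sigma) \circ (\id \sma \kappa) = \nabla \circ \pi : \ E\Gamma_+ \sma \bigvee_S K(\mc C) \ra K(\mc C) \]
on the nose, so the right triangle commutes too.
\end{proof}

\section{Assembly and coassembly.}

From now on $G$ is a finite group, $E = EG$ has a left action, $B = E/G = BG$, and $p: E \to B$ and $r: E \to *$ are the projections. For a spectrum $Y$ they give morphisms of $\Ho(G)$
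\[ u: Y \overset\sim\la E_+ \sma Y \ra B_+ \sma Y, \qquad v: F(B_+,Y) \ra F(E_+,Y) \overset\sim\la Y. \]
These are the unit of the adjunction for homotopy orbits and the counit of the adjunction for homotopy fixed points. If $G \times G$ acts on $u$ through its first factor and on $v$ through its second, the two adjunctions give a bijection
\begin{equation}\label{adjunction}
[B_+ \sma Y, F(B_+,Y)] \overset\cong\ra \Ho(G \times G)(Y,Y), \qquad f \mapsto vfu.
\end{equation}
Indeed, both sides are $[(B \times B)_+ \sma Y,Y]$.

\subsection{Definitions.}

We recall how the maps in Theorem \ref{main} are defined in \cite[\S 4.2, \S 5]{M}. Let $R$ be an orthogonal ring spectrum, which we may take to be cofibrant. A discrete ring is regarded as its Eilenberg--Mac Lane spectrum. Let $\mc P$ be the Waldhausen category of cofibrant perfect $R$-modules. Among the cofibrant $R[G]$-modules, let $\mc M_f$ consist of those that are perfect over $R[G]$, and $\mc M^f$ of those that are perfect over $R$. Then
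\[ K(R) = K(\mc P), \qquad K(R[G]) = K(\mc M_f), \qquad G^R(R[G]) = K(\mc M^f), \]
and the Cartan map is induced by the inclusion $J: \mc M_f \to \mc M^f$.

A covariant homotopy functor $T$ from spaces to spectra has an assembly map \cite{WW}
\[ \alpha: X_+ \sma T(*) \overset\sim\la \hocolim_{\Delta^k \to X} T(\Delta^k) \ra T(X). \]
Dually, a contravariant one has a coassembly map $\beta: T(X) \to F(X_+,T(*))$, defined with the homotopy limit. All we need is that these zig-zags are natural in $X$ and represent the identity when $X = *$.

The relevant homotopy functors are $A(X) = K(\mc R_f(X))$ and $\forall(X) = K(\mc E^f(X))$. Here $\mc R_f(X)$ and $\mc E^f(X)$ are full subcategories of a Waldhausen category of parametrized $R$-modules over $X$, consisting of the homotopy finitely dominated objects and of the fibrations with perfect fibers, respectively. The first is covariant under the pushout $f_!$ along the zero section, and the second is contravariant under the pullback $f^*$. As usual, pushouts and pullbacks are chosen to be strictly functorial in $f$. The Borel construction $\Phi M = (E \times M)/G$, applied at each spectrum level, gives the identifications
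\[ K(R[G]) \simeq A(B), \qquad G^R(R[G]) \simeq \forall(B), \]
and for the trivial group it gives $K(R) \simeq A(*) = \forall(*)$. The assembly and coassembly maps of the theorem are $\alpha$ for $A(B)$ and $\beta$ for $\forall(B)$, read through these identifications. (In \cite{M} the Cartan map is also written as a map $A(B) \to \forall(B)$, induced by a fibrant replacement $P$. The weak equivalence $\Phi J \to P\Phi$ shows that this is the same map.)

\subsection{The free and forgetful functors.}

We have two $G$-functors between categories with trivial action. The free functor $I: \mc P \to \mc M_f$ sends $M$ to $G_+ \sma M$, with $g$ acting by $x \sma m \mapsto xg^{-1} \sma m$. The forgetful functor $U: \mc M^f \to \mc P$ sends $M$ to its underlying $R$-module, with $g$ acting through the $R[G]$-module structure. The following takes the place of the simplicial homotopies in \cite[\S 6]{M}.

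\begin{prop}\label{free_forget}
In $\Ho(G)$ we have $\alpha u = [I]$ and $v\beta = [U]$.
\end{prop}

\begin{proof}
Apply naturality of assembly to the $G$-maps $* \leftarrow E \to B$. We get a commuting diagram in $\Ho(G)$
\[ \xymatrix{
A(*) \ar@{=}[d] & E_+ \sma A(*) \ar[l]_-\sim \ar[r] \ar[d]^-\alpha & B_+ \sma A(*) \ar[d]^-\alpha \\
A(*) & A(E) \ar[l]_-\sim^-{[r_!]} \ar[r]_-{[p_!]} & A(B). } \]
This diagram and its dual for coassembly say that
\[ \alpha u = [p_!][r_!]^{-1}, \qquad v\beta = [r^*]^{-1}[p^*]. \]
Here $g \in G$ acts on $\mc R_f(E)$ by $g_!$ and on $\mc E^f(E)$ by $(g^{-1})^*$. In both cases a morphism $gM \to M$ amounts to a self-map of $M$ that covers $g: E \to E$. So a $G$-functor into either category, from a category with trivial action, is an exact functor together with a natural action on its values covering the action on $E$. For the strictly equivariant functors $p^*$ and $r^*$ into $\mc E^f(E)$, this is the action on the $E$ coordinate of the pullback.

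For assembly, let $L: \mc P \to \mc R_f(E)$ be the $G$-functor $LM = E \times M$, with $g(e,m) = (ge,m)$. It does land in $\mc R_f(E)$, because $E$ is contractible and so $LM$ is equivalent to the pushforward of $M$ from a point. There are natural maps
\[ \begin{array}{ll}
r_!LM = E_+ \sma M \overset\sim\ra M, & (e,m) \mapsto m, \\[0.5ex]
p_!LM \overset\cong\ra \Phi IM, & (e,m) \mapsto [e, 1 \sma m].
\end{array} \]
The second is an isomorphism because both sides are the quotient of $E \times M$ by $(e,*) \sim (ge,*)$. Both maps respect the actions, the second because $[ge,1 \sma m] = [e,g^{-1} \sma m]$. By Lemma \ref{functorial} we get $[r_!]^{-1} = [L]$ and $\alpha u = [p_!L] = K(\Phi)[I]$.

For coassembly, each $M \in \mc M^f$ has the natural trivialization
\[ r^*UM = E \times M \overset\cong\ra E \times_B \Phi M = p^*\Phi M, \qquad (e,m) \mapsto (e,[e,m]). \]
It respects the actions, because it sends $(ge,gm)$ to $(ge,[e,m])$. By Lemma \ref{functorial} we get $[r^*][U] = [p^*]K(\Phi)$, so $v\beta K(\Phi) = [U]$. These are the two claims, read through $K(\Phi)$.
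\end{proof}

\section{Proof that the composite is the norm.}

Let $\Gamma = G \times G$ act on the set $G$ by $(g,h)x = hxg^{-1}$. We use the definition of the norm in \cite[\S 7]{M}, which follows \cite{LMS}. Embed $G$ equivariantly in an orthogonal $\Gamma$-representation $V$, and rescale so that the unit balls about its points are disjoint. Collapsing onto these balls gives a map $S^V \to G_+ \sma S^V$. Since smashing with $S^V$ is a self-equivalence of $\Ho(\Gamma)$, this determines a morphism $\tau: \Sph \to \Sigma^\infty_+ G$. For a cofibrant $\Sph[G]$-module $X$, the norm $N: X_{hG} \to X^{hG}$ is adjoint to the morphism of $\Ho(G)$
\begin{equation}\label{norm}
X_{hG} \simeq \Sph \sma_G X \xrightarrow{\tau \sma_G X} \Sigma^\infty_+ G \sma_G X \cong X,
\end{equation}
where the orbits are taken over the first factor of $\Gamma$.

\begin{lem}\label{norm_is_fold}
Let $Y$ be a spectrum with trivial $G$-action. Then $vNu = \nabla\kappa^{-1}\Delta: Y \to Y$ in $\Ho(\Gamma)$, where the wedge and product are indexed by the $\Gamma$-set $G$.
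\end{lem}

\begin{proof}
We may take $Y$ cofibrant and put $X = E_+ \sma Y$. Precomposing \eqref{norm} with the quotient map $X \to \Sph \sma_G X$ gives $\tau \sma X$ followed by the action $G_+ \sma X \to X$. Collapsing $E$ turns this action into the fold map of $Y$, so $vNu = \nabla \circ (\tau \sma Y)$.

It remains to show that $\kappa \circ (\tau \sma Y) = \Delta$, and we may smash with $S^V$ first. For $x \in G$ and $0 \leq t \leq 1$, define $c_{t,x}: S^V \to S^V$ by
\[ c_{t,x}(w) = \frac{w - tx}{1 - t\,|w - tx|} \quad \textup{if } w \in V \textup{ and } t\,|w - tx| < 1, \qquad c_{t,x}(w) = \infty \quad \textup{otherwise.} \]
This is continuous in $(t,w)$, and $c_{t,\gamma x}(\gamma w) = \gamma c_{t,x}(w)$. So the maps $c_{t,x} \sma Y$ are the components of an equivariant homotopy
\[ S^V \sma Y \ra \prod_G (S^V \sma Y) \overset\sim\la S^V \sma \prod_G Y. \]
At $t = 0$ every component is the identity, so we have the suspension of $\Delta$. At $t = 1$ the component $x$ is the collapse onto the unit ball about $x$, so we have the suspension of $\kappa \circ (\tau \sma Y)$.
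\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Gamma$ act on $I$ through its first factor, trivially on $J$, and on $U$ through its second factor. The composite $\Gamma$-functor $UJI: \mc P \to \mc P$ is $G_+ \sma -$, with $(g,h)$ acting on $G$ by $x \mapsto hxg^{-1}$. Applying Proposition \ref{free_forget}, Lemma \ref{functorial}, Proposition \ref{key}, and Lemma \ref{norm_is_fold} in turn, we find that in $\Ho(\Gamma)$
\[ v \circ \beta K(J) \alpha \circ u \;=\; [U][J][I] \;=\; [G_+ \sma -] \;=\; \nabla\kappa^{-1}\Delta \;=\; v \circ N \circ u. \]
By the bijection \eqref{adjunction}, $\beta K(J) \alpha$ is homotopic to $N$.
\end{proof}

\begin{thebibliography}{CMNN24}

\bibitem[Bac22]{Ba}
T. Bachmann, \emph{Motivic spectral Mackey functors}, arXiv:2205.13926.

\bibitem[Bar17]{B}
C. Barwick, \emph{Spectral Mackey functors and equivariant algebraic $K$-theory (I)}, Adv. Math. \textbf{304} (2017).

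\bibitem[BGS20]{BGS}
C. Barwick, S. Glasman, and J. Shah, \emph{Spectral Mackey functors and equivariant algebraic $K$-theory (II)}, Tunis. J. Math. \textbf{2} (2020); arXiv:1505.03098.

\bibitem[CMNN24]{CMNN}
D. Clausen, A. Mathew, N. Naumann, and J. Noel, \emph{Descent and vanishing in chromatic algebraic $K$-theory via group actions}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024); arXiv:2011.08233.

\bibitem[DL98]{DL}
J. F. Davis and W. L\"uck, \emph{Spaces over a category and assembly maps in isomorphism conjectures in $K$- and $L$-theory}, $K$-Theory \textbf{15} (1998).

\bibitem[LMS86]{LMS}
L. G. Lewis, J. P. May, and M. Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[Lur17]{HA}
J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mal17]{M}
C. Malkiewich, \emph{Coassembly and the $K$-theory of finite groups}, Adv. Math. \textbf{307} (2017); arXiv:1503.06504.

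\bibitem[MM20]{MM}
C. Malkiewich and M. Merling, \emph{Coassembly is a homotopy limit map}, Ann. $K$-Theory \textbf{5} (2020); arXiv:1904.05858.

\bibitem[Mer17]{Me}
M. Merling, \emph{Equivariant algebraic $K$-theory of $G$-rings}, Math. Z. \textbf{285} (2017); arXiv:1505.07562.

\bibitem[Wal85]{W}
F. Waldhausen, \emph{Algebraic $K$-theory of spaces}, Algebraic and geometric topology, Lecture Notes in Math. 1126, Springer, 1985.

\bibitem[WW95]{WW}
M. Weiss and B. Williams, \emph{Assembly}, Novikov conjectures, index theorems and rigidity, Vol. 2, London Math. Soc. Lecture Note Ser. 227, Cambridge Univ. Press, 1995.

\end{thebibliography}

\end{document}
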